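\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ex}[Thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{On the mod $p$ kernel of the theta operator\\ and primitive Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An elementary proof is given of the theorem of Nagaoka and Takemori that certain
Siegel Eisenstein series of degree $n\equiv3\pmod 8$ are essential elements of the
mod $p$ kernel of the theta operator. The functional equation of the Siegel series
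is replaced by a count over finite fields.
\end{abstract}

\section{Introduction}

The theta operator $\varTheta$ multiplies the $T$-th Fourier coefficient of a Siegel
modular form by $\det T$. If a prime $p$ divides all coefficients of maximal rank,
then $\varTheta$ kills the form mod $p$ for a trivial reason. The other elements of
its mod $p$ kernel are called essential.

Elements of this kernel have been obtained from theta series \cite{BKN} and from
Eisenstein series of even degree \cite{Na}. In odd degree, Nagaoka and Takemori
\cite[Theorem 2.4]{NT} proved that for $n\equiv3\pmod8$ and $p>n$, the suitably
normalized Eisenstein series of weight $k=\frac{n+1}2+(p-1)t$ is an essential element.

Their argument depends twice on Katsurada's functional equation \cite{Ka} for the
polynomial $F_q(T,X)$ attached to the Siegel series. The equation converts Siegel's
formula, which involves $F_q(T,q^{-k})$, into the formula with $F_q(T,q^{k-n-1})$
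from which they start. Its sign then supplies a zero of $F_q(T,X)$. The equation is a
substantial theorem, with proofs by real analytic Eisenstein series and by
representation theory (see the introduction of \cite{Ik}). The later treatment of
degree $3$ by Katsurada and Nagaoka \cite{KN} uses it in the same way.

In this paper we prove the full theorem (Theorem \ref{main}) without the polynomials
$F_q(T,X)$. The point is that \emph{the congruence already holds for each primitive
Fourier coefficient}. Such a coefficient is an explicit product, and one of its factors is
\[
1-q^{-(p-1)t}
\]
for some prime $q$ dividing the discriminant. The congruence is therefore Fermat's
little theorem. Integrality and essentiality are read off from the same product.
About Eisenstein series we assume only Siegel's Fourier expansion of 1939.

The product formula (Proposition \ref{formula}) is not new. Its local form is due to
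Kitaoka \cite{Ki1}, \cite{Ki2} (see also \cite[\S3]{CY}). We prove it in
\S\ref{proofformula}, so that the whole argument can be checked here. For primitive
Fourier coefficients see \cite{BR}; the denominators of the coefficients of Eisenstein
series were bounded by B\"ocherer \cite{Bo}. The work closest in method is that of
B\"ocherer and Kikuta \cite[\S3.3]{BK1}, \cite{BK2}. They combine $p$-adic limits of
primitive coefficients of even rank with the theory of mod $p^m$ singular forms, which
is not needed here. From \cite{NT} we keep two ideas: finding the prime $q$ by Hilbert
reciprocity, and testing essentiality on a matrix of discriminant $p$.

The Hermitian analogue in \cite{NT} is a separate statement, and we do not reprove it;
see \S\ref{herm}.

\section{Siegel modular case}

\subsection{Siegel modular forms and the theta operator}

Let $\Lambda_r$ be the set of half-integral symmetric matrices of size $r$, and
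$\Lambda_r^+$ the subset of positive definite ones. We write $T[X]={}^tXTX$ and
$\mathbf e(x)=e^{2\pi ix}$. For a Siegel modular form of degree $n$,
\[
F=\sum_{0\le T\in\Lambda_n}a(T;F)\,\mathbf e(\tr TZ),\qquad
\varTheta(F):=\sum_{T}\det T\cdot a(T;F)\,\mathbf e(\tr TZ).
\]
Suppose that all $a(T;F)$ lie in the ring $\Z_{(p)}$ of $p$-integral rationals and that
$\varTheta(F)\equiv0\pmod p$ coefficientwise. Then $F$ is \emph{essential} if
$a(T;F)\not\equiv0\pmod p$ for some $T\in\Lambda_n^+$.

\subsection{Quadratic forms}

For $T\in\Lambda_r^+$ put $D(T)=2^{2[r/2]}\det T\in\Z$. If $r$ is even, let $\chi_T$ be
the primitive character of $\Q(\sqrt{(-1)^{r/2}D(T)})/\Q$, let $\mathfrak d_T$ be its
conductor, and put $C(T)=D(T)/\mathfrak d_T$; this is the square of an integer. If $r$
is odd, put $C(T)=D(T)$, and agree that $\chi_T(q)=0$ for all primes $q$ and
$L(s,\chi_T)=1$.

Let $H$ denote the hyperbolic plane, that is, the form $xy$. For any prime $q$,
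including $2$, the quadratic form $x\mapsto T[x]\bmod q$ on $\F_q^r$ decomposes as
\begin{equation}\label{witt}
H^h\perp W\perp 0_z,\qquad W\text{ anisotropic},\quad \dim W\le2,
\end{equation}
where $0_z$ is the zero form in $z$ variables. We write $h=h_q(T)$ and $z=z_q(T)$.
For odd $q$, the number $z$ is the corank of $2T$ mod $q$. If $z_2(T)>0$, then in a
suitable basis the first row of $2T$ is even and begins with a multiple of $4$, so that
$4\mid\det(2T)$. Hence
\begin{equation}\label{z}
z_q(T)=0\ \text{ if }q\nmid D(T),\qquad
z_q(T)\le\ord_qD(T)\ \text{ if $q$ is odd}.
\end{equation}
By Hensel's lemma, the planes in \eqref{witt} lift to an orthogonal summand $H^h$ of
$T$ over $\Z_q$.

\subsection{Siegel Eisenstein series}

For even $k>r+1$, let $E_k^{(r)}(Z)=\sum\det(CZ+D)^{-k}$ be the Siegel Eisenstein series
for $\mathrm{Sp}_r(\Z)$, with constant term $1$. Put
\[
A_{r,k}=2^{[(r+1)/2]}\,\zeta(1-k)^{-1}\prod_{i=1}^{[r/2]}\zeta(1+2i-2k)^{-1}.
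\]
For $T\in\Lambda_r^+$ and $h,z$ as in \eqref{witt}, put $g_q(T)=1$ if $z=0$, and
\begin{equation}\label{g}
g_q(T)=\bigl(1-\chi_T(q)q^{r/2-k}\bigr)
\prod_{r/2<i<r-h}(1-q^{i-k})\prod_{r/2<i\le h+z}(1+q^{i-k})
\end{equation}
if $z>0$; here $i$ runs over integers. When $z>0$, the inequalities
$r-2\le 2h+z\le r$ give
\begin{equation}\label{range}
r-h>[r/2],\qquad h+z\ge[r/2].
\end{equation}
So the two products in \eqref{g} have together $z$ factors if $r$ is odd, and $z-1$
factors if $r$ is even. Finally, put
\[
P(T)=C(T)^{k-(r+1)/2}\prod_{q\mid D(T)}g_q(T)\in\Q .
\]

\begin{Prop}[cf.\ Kitaoka \cite{Ki1}, \cite{Ki2}]\label{formula}
For $T\in\Lambda_r^+$ we have
\begin{equation}\label{sum}
a(T;E_k^{(r)})=\pm A_{r,k}\,L(1+\tfrac r2-k,\chi_T)\sum_G P(T[G^{-1}]).
\end{equation}
The sum is over the finitely many classes $\GL_r(\Z)G$ of nonsingular integral matrices
with $T[G^{-1}]\in\Lambda_r$.
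\end{Prop}

The terms of \eqref{sum} are the primitive Fourier coefficients. We postpone the proof
to \S\ref{proofformula} and turn to the main theorem.

\begin{Thm}[Nagaoka--Takemori \cite{NT}]\label{main}
Let $n\equiv3\pmod8$ and $t$ be positive integers, and let $p>n$ be a prime. Put
\[
k=\frac{n+1}2+(p-1)t,\qquad \alpha=\ord_pA_{n,k},\qquad F=p^{-\alpha}E_k^{(n)}.
\]
Then
\begin{enumerate}
\item[(i)] all Fourier coefficients of $F$ lie in $\Z_{(p)}$;
\item[(ii)] $\varTheta(F)\equiv0\pmod p$;
\item[(iii)] $F$ is essential.
\end{enumerate}
\end{Thm}

\begin{proof}
Since $n$ and $p$ are odd, $p-1\ge n+1$. Thus $k>n+1$, and $k$ is even.

\medskip\noindent
(i) Let $1\le r\le n$ and $T\in\Lambda_r^+$. We first show that $P(T)\in\Z_{(p)}$. The
factors $g_q(T)$ with $q\ne p$ are $p$-integral, so we may assume $z=z_p(T)>0$. Omit the
first factor of $g_p(T)$ if $\chi_T(p)=0$. There remain $z-1$ factors if $r$ is even and
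$\ord_p\mathfrak d_T=1$, and $z$ factors otherwise. By \eqref{z}, their number is at most
$\ord_pC(T)$. Each has order at least $\frac{r+1}2-k$, except that the first factor, if
present, has order $\frac r2-k$. Hence $\ord_pP(T)\ge-\frac12$. This order is an
integer, so it is nonnegative.

Next, $\zeta(1-m)$ is $p$-integral if $p-1\nmid m$ (von Staudt), and $L(1-m,\chi)$ is
$p$-integral for primitive quadratic $\chi$ if $p-1\nmid 2m$ (Carlitz \cite{Ca}).
Modulo $p-1$, the numbers $k$ and $2k-2i$ with $1\le i\le\frac{n-1}2$ have the nonzero
residues $\frac{n+1}2$ and $n+1-2i$. So the zeta values occurring in $A_{n,k}$ and the
$L$-value in \eqref{sum} are $p$-integral. In particular $p^{-\alpha}$ and
$p^{-\alpha}A_{r,k}$ are $p$-integral, and \eqref{sum} gives
$p^{-\alpha}a(T;E_k^{(r)})\in\Z_{(p)}$.

Every nonzero semidefinite element of $\Lambda_n$ is $\GL_n(\Z)$-equivalent to some
$T\perp0_{n-r}$, and $a(T\perp0_{n-r};E_k^{(n)})=a(T;E_k^{(r)})$. This proves (i).

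\medskip\noindent
(ii) The hypothesis on $n$ is used through the following fact.

\begin{Lem}\label{bad}
If $n\equiv3\pmod8$ and $T\in\Lambda_n^+$, then $h_q(T)<\frac{n-1}2$ for some prime $q$.
\end{Lem}

\noindent\emph{Proof of the lemma.}
Otherwise $T$ splits off $H^{(n-1)/2}$ over every $\Q_q$. Comparing determinants, we see
that $T$ is equivalent over every $\Q_q$ to the rational form
\[
T_0=H^{(n-1)/2}\perp\langle-\det T\rangle .
\]
By Hilbert reciprocity, the Hasse invariants $\prod_{i<j}(a_i,a_j)$ of $T$ and $T_0$
then agree over $\mathbb R$ as well. For a real form with $s$ negative squares this
invariant is $(-1)^{s(s-1)/2}$. But $s=0$ for $T$, while
$s=\frac{n+1}2\equiv2\pmod4$ for $T_0$, a contradiction.
\hfill$\square$

\medskip
Let $T\in\Lambda_n^+$ with $p\nmid D(T)$, and take $q$ as in the lemma. Then
$z_q(T)\ge n-2h_q(T)-2>0$, so $q\mid D(T)$ and $q\neq p$. Since
$\frac{n+1}2<n-h_q(T)$, the product \eqref{g} contains the factor
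\[
1-q^{(n+1)/2-k}=1-q^{-(p-1)t}\equiv0\pmod p .
\]
All other factors of $P(T)$ are $p$-integral, so $P(T)\equiv0\pmod p$. The same holds
for every $T[G^{-1}]$ in \eqref{sum}, because $D(T[G^{-1}])=D(T)/(\det G)^2$ is also
prime to $p$. Thus $a(T;F)\equiv0\pmod p$ whenever $p\nmid D(T)$, which is (ii).

\medskip\noindent
(iii) By Dirichlet's theorem there is a prime $\ell\equiv3\pmod4$ with
$\bigl(\frac{-\ell}p\bigr)=-1$. (For $p\equiv1\pmod 8$, this is the auxiliary prime of
Schulze-Pillot in \cite[Remark 2.9]{NT}.) Quadratic reciprocity gives
$\bigl(\frac{-p}\ell\bigr)=1$, so $b^2+p=\ell c$ for some integers $b,c$. The even matrix
\[
B=\begin{pmatrix}2&1&0\\1&(\ell+1)/2&b\\0&b&2c\end{pmatrix}
\]
has leading minors $2$, $\ell$, $2p$. Let $2T$ be the orthogonal sum of $B$ and
$\frac{n-3}8$ copies of a Gram matrix of the $E_8$ lattice. Then $T\in\Lambda_n^+$ and
$D(T)=p$, so only $G=1$ occurs in \eqref{sum}. As $z_p(T)=1$, the product $g_p(T)$
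consists of a single factor $1\pm p^{(n+1)/2-k}$. Therefore
\[
a(T;F)=\pm p^{-\alpha}A_{n,k}\,\bigl(p^{(p-1)t}\pm1\bigr),
\]
and this is a $p$-adic unit.
\end{proof}

\begin{Ex}
Let $n=3$ and let $D(T)=q$ be an odd prime. Then $z_q(T)=1$, and $h_q(T)=0$ by
Lemma \ref{bad}. So $a(T;F)$ is a $p$-adic unit times $q^{(p-1)t}-1$. It is divisible by
$p$ exactly when $q\ne p$.
\end{Ex}

\subsection{Proof of Proposition \ref{formula}}\label{proofformula}

Put $\omega_j=2\pi^{k-j/2}/\Gamma(k-j/2)$. Siegel's formula \cite{Si} reads
\begin{equation}\label{siegel}
a(T;E_k^{(r)})=(-1)^{rk/2}\,\omega_0\cdots\omega_{r-1}\,
\det(2T)^{k-(r+1)/2}\prod_q b_q(T),
\end{equation}
where $b_q(T)=\sum_R\nu(R)^{-k}\mathbf e(\tr TR)$. Here $R$ runs over
$\Sym_r(\Z[1/q])/\Sym_r(\Z)$, and $\nu(R)$ is the product of the denominators of its
elementary divisors.

We shall reduce $b_q(T)$ to the following count. For a quadratic space $V$ of dimension
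$r\le k$ over $\F_q$, write the number of injective isometries $V\to H^k$ as
$q^{2kr-r(r+1)/2}\,d(V,k)$.

\begin{Lem}\label{count}
If $V$ is as in \eqref{witt}, then
\[
d(V,k)=\prod_{0\le i<r-h}(1-q^{i-k})\prod_{0<i\le h+z}(1+q^{i-k}).
\]
\end{Lem}

\begin{proof}
An isometry is a pair of linear maps $X_1,X_2:V\to\F_q^k$ such that
$v\mapsto X_1v\cdot X_2v$ is the given form. If $V$ is anisotropic, $X_1$ must be
injective, which leaves $q^{kr}\prod_{0\le i<r}(1-q^{i-k})$ choices. For each of them,
$X_2\mapsto X_1\cdot X_2$ is a linear map onto the space of quadratic forms on $V$, so
there are $q^{kr-r(r+1)/2}$ choices of $X_2$. This settles the case $h=z=0$.

Otherwise $V=0_1\perp V'$ or $V=H\perp V'$. Fix a nonzero isotropic vector in the first
summand. Its image $u$ can be chosen in $(q^k-1)(q^{k-1}+1)$ ways, and
$u^\perp\cong\F_qu\perp H^{k-1}$. It remains to choose an injective isometry
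$V'\to H^{k-1}$ together with, in the first case, a linear map $V'\to\F_qu$
($q^{r-1}$ ways) or, in the second case, a hyperbolic partner of $u$ ($q^{2k-2}$ ways).
Both cases give
\[
d(V,k)=(1-q^{-k})(1+q^{1-k})\,d(V',k-1).
\]
Passing from $V$ to $V'$ lowers both $r-h$ and $h+z$ by one, so induction applies.
\end{proof}

Let $S$ be the half-integral matrix of $H^k$, and put $\Lambda=\Lambda_r\otimes\Z_q$.
Give $M_{2k,r}(\Z_q)$ and $\Lambda$ the Haar measures of volume $1$. The mean of
$\mathbf e(-\tr RS[X])$ over $X=\binom{X_1}{X_2}\in M_{2k,r}(\Z_q)$ is $\nu(R)^{-k}$,
since averaging over $X_2$ leaves the probability that $X_1R$ is integral. Summing over
the $R$ with $q^NR$ integral and using orthogonality of characters, we get
\[
b_q(T)=\lim_{N\to\infty}\frac{\vol\{X: S[X]\in U_N\}}{\vol U_N},
\qquad U_N=T+q^N\Lambda .
\]
For large $N$, each such $X$ has rank $r$. It factors uniquely as $X=X_0G$, where $X_0$
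is injective mod $q$ and $G$ belongs to a fixed set of representatives of the
nonsingular matrices in $\GL_r(\Z_q)\backslash M_r(\Z_q)$. As $(\det G)^2$ divides
$\det(2T)$, only finitely many $G$ occur, and for large $N$ they satisfy
$T[G^{-1}]\in\Lambda$.

The maps $X_0\mapsto X_0G$ and $Y\mapsto Y[G]$ multiply volumes by $|\det G|_q^{2k}$ and
$|\det G|_q^{r+1}$. Since $2S$ is unimodular, the differential of $X\mapsto S[X]$ at
$X_0$ maps onto $\Lambda$. By Hensel's lemma, the class of $X_0$ mod $q$ is therefore
spread uniformly over $S[X_0]+q\Lambda$. Writing $d_q(T)=d(T\bmod q,k)$, we obtain
\begin{equation}\label{local}
b_q(T)=\sum_{G:\ T[G^{-1}]\in\Lambda}|\det G|_q^{2k-r-1}\,d_q(T[G^{-1}]).
\end{equation}
A lattice is determined by its localizations, so \eqref{siegel} and \eqref{local} yield
\begin{equation}\label{global}
a(T;E_k^{(r)})=\pm\,\omega_0\cdots\omega_{r-1}
\sum_G\det(2T[G^{-1}])^{k-(r+1)/2}\prod_qd_q(T[G^{-1}]),
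\end{equation}
with $G$ as in the proposition.

Lemma \ref{count} can be rewritten as
\begin{equation}\label{euler}
d_q(T)=\frac{(1-q^{-k})\prod_{i=1}^{[r/2]}(1-q^{2i-2k})}{1-\chi_T(q)q^{r/2-k}}\;g_q(T).
\end{equation}
For $z>0$ this follows from \eqref{range} by pairing the factors with $1\le i\le[r/2]$.
For $z=0$ it follows because $\chi_T(q)=1,0,-1$ according as $\dim W=0,1,2$.

The product over $q$ of the fractions in \eqref{euler} is
\[
L(k-\tfrac r2,\chi_T)\,\zeta(k)^{-1}\prod_{i=1}^{[r/2]}\zeta(2k-2i)^{-1},
\]
and it is the same for all $T[G^{-1}]$. The functional equations of $\zeta$ and of
Dirichlet $L$-functions, with the duplication formula for $\Gamma$, give
\[
\frac{\omega_0}{\zeta(k)}=\frac{\pm2^{2-k}}{\zeta(1-k)},\qquad
\frac{\omega_{2i-1}\,\omega_{2i}}{\zeta(2k-2i)}=\frac{\pm4}{\zeta(1+2i-2k)},
\]
and, for even $r$,
\[
\frac{L(k-\frac r2,\chi_T)}{\omega_r}
=\pm2^{k-r/2-2}\,\mathfrak d_T^{(r+1)/2-k}\,L(1+\tfrac r2-k,\chi_T).
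\]
Substitute these in \eqref{global}, and use that $\det(2T)$ is $2C(T)$ for odd $r$ and
$\mathfrak d_TC(T)$ for even $r$. The result is \eqref{sum}.
\hfill$\square$

\section{Remark on the Hermitian modular case}\label{herm}

Theorem 3.3 of \cite{NT} is an analogue of Theorem \ref{main} over an imaginary quadratic
field $\boldsymbol K$ in which $p$ is unramified. Nothing above depends on it, but we
note that its assertion of essentiality requires $p$ to be inert. In the notation of that
paper, the prime $q$ found in the proof of its Lemma 3.5 satisfies
$\underline\chi_{\boldsymbol K,q}(\gamma(H))=-1$, so it does not split in
$\boldsymbol K$. If $p$ splits, then $q\ne p$ for every positive definite index $H$, and
\[
\mathcal F_q(H,q^{k-2m})\equiv\mathcal F_q(H,q^{-m})=0\pmod p .
\]
In that case $p$ divides every coefficient of maximal rank of the form $G_k^{(m)}$
defined there.

\end{document}
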